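# Sharp Posterior Concentration for Metropolis-Hastings via Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metropolis-Hastings via Classification (MHC) replaces an intractable likelihood with the output of a classifier trained to separate $n$ real from $m$ simulated observations. When the classifier converges at rate $\delta_n$, existing theory gives a posterior concentration rate no better than $\varepsilon_n+\sqrt{\delta_n}$, where $\varepsilon_n$ is set by the prior. We show that a bounded classifier with a fitted intercept attains $\varepsilon_n+\delta_n$. This rate cannot be improved, and without the intercept the square root is unavoidable. For kernel and series logistic classifiers we then remove $\delta_n$ altogether. In regular parametric models, the stationary distribution is asymptotically normal and efficiently centered, with $1+n/m$ times the variance of the exact posterior. This holds up to a threshold on the complexity of the classifier, which we show to be sharp.

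**Keywords:** *Bernstein-von Mises Theorem, Classification, Likelihood-free Inference, Metropolis-Hastings Algorithm, Posterior Concentration.*

## 1 Introduction

When a model can be simulated but its likelihood cannot be evaluated, a parameter can be judged by how well a classifier separates its simulations from the data. Gutmann et al. (2018) used this idea within Approximate Bayesian Computation (ABC), and Thomas et al. (2020) used it for generalized Bayesian updates. Kaji and Ročková (2023), henceforth KR, placed the fitted likelihood ratio inside the Metropolis-Hastings algorithm and studied the resulting stationary distribution.

KR prove that the average log-likelihood is estimated with error $O_P(\delta_n)$ (their Theorem 4.1). If this bound holds uniformly in the parameter, their concentration result (Theorem 4.4) gives the Hellinger rate $\varepsilon_n+\delta_n/\varepsilon_n$, and its proof yields $\varepsilon_n+\sqrt{\delta_n}$. Wang et al. (2022) treat the ABC counterpart through the same error in the Kullback-Leibler divergence, which again means $\sqrt{\delta_n}$ on the Hellinger scale. Even for a parametric classifier, these bounds give only $n^{-1/4}$. The limiting shape results of KR rest on differentiability assumptions on the *fitted* likelihood, which they note cannot be verified in general.

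We make two contributions. First, we prove the rate $\varepsilon_n+\delta_n$ for general classifiers (Theorem 3.1) and give matching lower bounds (Theorem 3.2). These bounds rule out the statement one would most like, that MHC always behaves like the exact posterior. Second, we prove that statement for logistic classifiers over a Hilbert space (Theorem 3.3 and Corollary 3.4), and locate the complexity at which it fails (Theorem 3.5).

Several ingredients have precedents.

- Our calibration equation is a sample version of the balancing condition of Delaunoy et al. (2022).
- Avoiding tests through a fractional power follows Walker and Hjort (2001) and Bhattacharya et al. (2019). Prior mass conditions on Hellinger balls appear in Baraud and Birgé (2020).
- The factor $1+n/m$ is familiar from simulated moments (McFadden, 1989) and adversarial point estimation (Kaji et al., 2023). Li and Fearnhead (2018) study the limiting shape of ABC with a fixed number of summaries.
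- Efficiency through regularized kernel moments goes back to Carrasco and Florens (2000), and the bias caused by many moments is analyzed by Newey and Smith (2004).
- Our leave-one-out argument is in the spirit of the cavity method (Talagrand, 2011).

Section 2 describes the estimator and Section 3 contains the theory. Section 4 gives examples and Section 5 discusses limitations. Longer proofs are in the Appendix.

## 2 Likelihood Estimation with a Calibrated Classifier

We observe i.i.d. $X_1,\dots,X_n\sim P_0=P_{\theta_0}$, where each $P_\theta$ has a density $p_\theta$ and $\theta$ has prior $\Pi$, which may depend on $n$ in Section 3.1. For each $\theta$ we independently simulate i.i.d. $Y_1,\dots,Y_m\sim P_\theta$, with $m\ge n$. Let $\mathbb P_n$ and $\mathbb Q_m$ be the two empirical measures, let $\mu=\mathbb P_n+\mathbb Q_m$, and let $h(\theta)^2=\int(\sqrt{p_\theta}-\sqrt{p_0})^2$.

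A classifier that labels $x$ as real with probability $D(x)$ has logit $f=\log\{(1-D)/D\}$. Its gain in cross-entropy over a coin toss is
$$G_\theta(f)=\mathbb P_n\log 2D+\mathbb Q_m\log 2(1-D)=\tfrac12(\mathbb Q_m-\mathbb P_n)f-\mu\log\cosh(f/2).\tag{2.1}$$
The expected gain is maximized by the oracle $f_\theta=\log(p_\theta/p_0)$. Given a fitted logit $\hat f_\theta$, MHC uses the likelihood estimate
$$L_\theta=e^{-n\hat K_\theta},\qquad \hat K_\theta=-\mathbb P_n\hat f_\theta .$$
The *fixed generator* reuses one set of random seeds for all $\theta$, and the *random generator* refreshes them. Their stationary distributions are (KR, equations (3.4) and (3.7))
$$\Pi_n^\star(d\theta)\propto L_\theta\,\Pi(d\theta),\qquad \tilde\Pi_n^\star(d\theta)\propto\tilde L_\theta\,\Pi(d\theta),\qquad \tilde L_\theta=E[L_\theta\mid X_1,\dots,X_n].$$
The second is also the exponentially weighted ABC posterior of Wang et al. (2022).

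Call $f$ *calibrated* if $\mathbb P_nD+\mathbb Q_mD=1$, or equivalently $\mu\tanh(f/2)=0$. This is the first-order condition for an unpenalized intercept. It holds automatically when such an intercept is fitted, and a one-dimensional maximization enforces it otherwise.

**Lemma 2.1.** *If $f$ is calibrated, then for every pair of samples*
$$G_\theta(f)\le-\mathbb P_nf\le(\mathbb Q_m-\mathbb P_n)f-G_\theta(f).$$

*Proof.* The function $\chi(x)=\log\cosh x-x+\tanh x$ is nonnegative, because $\chi(0)=0$ and $\chi'(x)=\tanh x\,(1-\tanh x)$. By (2.1) and calibration,
$$-\mathbb P_nf=G_\theta(f)+\mu\chi(f/2),\qquad \mathbb Q_mf=G_\theta(f)+\mu\chi(-f/2).$$
The first identity gives the lower bound and the second gives the upper bound. ∎

The lemma ties $\hat K_\theta$, which is linear in the fitted logit, to the optimized gain, whose error is quadratic. This is what removes the square root.

## 3 Theory for MHC

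### 3.1 Posterior Concentration Rates

We train a classifier $\hat g_\theta$ and then refit its intercept, so that $\hat f_\theta=\hat g_\theta+\arg\max_{b\in\mathbb R}G_\theta(\hat g_\theta+b)$. Write $\|g\|_\theta^2=(P_0+P_\theta)g^2$.

**Assumption 1.** There are positive constants $B,c,C$, an exponent $\alpha<2$, and sequences $\varepsilon_n,\delta_n>0$ with $n\delta_n^2\ge1$, such that the following hold.

(i) The class $\mathcal G_n$ contains $0$ and is uniformly bounded by $B$. For a penalty with $\operatorname{pen}\ge0$ and $\operatorname{pen}(0)=0$, the fit $\hat g_\theta\in\mathcal G_n$ maximizes $G_\theta-\operatorname{pen}$ to within $\delta_n^2$.

(ii) For every $\theta$, $\ \sup_{g\in\mathcal G_n}\{EG_\theta(g)-\operatorname{pen}(g)\}\ge c\,h(\theta)^2-C\delta_n^2$.

(iii) If $h(\theta)\le\varepsilon_n$ and $\delta\ge\delta_n$, then
$$J_{[]}\bigl(\delta,\{g\in\mathcal G_n:\|g\|_\theta\le\delta\},\|\cdot\|_\theta\bigr)\le C\sqrt n\,\delta_n^2(\delta/\delta_n)^\alpha .$$

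As in Assumption 1 of KR, $\delta_n$ collects the optimization, approximation and stochastic errors. Condition (ii) only asks the class to capture a fixed fraction of the oracle's gain.

**Remark 1** (Clipping). The bound $B$ does not restrict the model. Let $[g]$ denote $g$ clipped to $[-B,B]$. At each $x$, the integrand $\ell(g)=p_0\log2D+p_\theta\log2(1-D)$ is concave in $g$ and peaks at $f_\theta$. Hence $\ell([f_\theta])-\ell([g])\le\ell(f_\theta)-\ell(g)$. Strong concavity on $[-B,B]$ gives
$$\ell([f_\theta])\gtrsim(p_0+p_\theta)[f_\theta]^2\gtrsim(\sqrt{p_\theta}-\sqrt{p_0})^2 .$$
So any class that approximates the oracle's expected gain to within $\delta_n^2$ satisfies (ii) after clipping, with no penalty.

**Theorem 3.1.** *Let Assumption 1 hold, and suppose that*
$$\Pi(h\le j\varepsilon_n)\le e^{Cjn\varepsilon_n^2}\,\Pi(h\le\varepsilon_n)\quad\text{for all integers }j\ge1.\tag{3.1}$$
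*Then, for every $M_n\to\infty$,*
$$E\,\Pi_n^\star\{h(\theta)>M_n(\varepsilon_n+\delta_n)\}\to0,$$
*and the same holds for $\tilde\Pi_n^\star$.*

*Proof.* See Appendix B.

Condition (3.1) follows from $\Pi(h\le\varepsilon_n)\ge e^{-Cn\varepsilon_n^2}$. It also holds with $\varepsilon_n=n^{-1/2}$ when $\Theta\subset\mathbb R^q$ is compact with $\theta_0$ in its interior, $h(\theta)\asymp|\theta-\theta_0|$, and the prior density is continuous and positive. The theorem needs no entropy bound on the model, no moments of likelihood ratios, and no control of the likelihood error uniformly in $\theta$.

**Theorem 3.2.** *Let $\delta_n\to0$ and $n\delta_n^2\to\infty$. There is a one-parameter model with $m=n$ and $\varepsilon_n=n^{-1/2}$ in which the following hold for both generators.*

*(a) A calibrated lasso logistic classifier satisfies Assumption 1, and for each $a>0$ the stationary distribution gives $\{h\le a\delta_n\}$ mass at most $Ca$, with probability tending to one.*

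*(b) Another classifier satisfies Assumption 1. If its intercept is not refitted, the mass of $\{h\le c\sqrt{\delta_n}\}$ tends to zero in probability for some $c>0$.*

*Proof.* See Appendix C.

### 3.2 Bernstein-von Mises Theorem

By Theorem 3.2, removing $\delta_n$ requires more structure on the classifier. Let $\mathcal H_n$ be a separable Hilbert space of bounded functions that contains the constants and has inner product
$$\langle f,g\rangle=P_0fg+\operatorname{pen}(f,g).$$
Here $\operatorname{pen}$ is a positive semidefinite bilinear form with $\operatorname{pen}(1,\cdot)=0$. Let $\hat f_\theta$ maximize $G_\theta(f)-\frac14\operatorname{pen}(f,f)$ over $\mathcal H_n$, and set $L_\theta=0$ if no maximizer exists. Only the analysis involves $P_0$. The fit is calibrated, so Lemma 2.1 gives $L_\theta\le1$.

Let $\phi_x$ represent evaluation, so that $f(x)=\langle f,\phi_x\rangle$, and put
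$$\kappa_n=\sup_x\|\phi_x\|,\qquad d_n=P_0\|\phi\|^2 .$$
Without a penalty, $d_n$ is the number of regressors. In general it is the effective dimension.

**Assumption 2** (Regular model). The point $\theta_0$ is interior to $\Theta\subset\mathbb R^q$. The model is differentiable in quadratic mean at $\theta_0$, with score $\dot\ell$ and nonsingular information $I_0$. The prior has a density that is continuous and positive at $\theta_0$.

**Assumption 3** (Classifier space).

(i) $\kappa_n^2(d_n+\log n)=o(n)$.

(ii) For each coordinate $\dot\ell_i$ there are $g_n\in\mathcal H_n$ with $P_0(g_n-\dot\ell_i)^2+\operatorname{pen}(g_n,g_n)\to0$.

(iii) There is $c>0$ such that, for large $n$ and every $\theta$, some $g\in\mathcal H_n$ with $\|g\|_\infty\le1$ and $\operatorname{pen}(g,g)\le1$ has $(P_\theta-P_0)g\ge c(|\theta-\theta_0|\wedge1)$.

Part (i) limits overfitting and part (iii) is identification. Part (ii) allows the approximation error to vanish arbitrarily slowly. Nothing is assumed about the fitted likelihood or the smoothness of the simulator. Let $\Delta_n=I_0^{-1}\sqrt n\,\mathbb P_n\dot\ell$.

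**Theorem 3.3.** *Under Assumptions 2 and 3, for any $m\ge n$,*
$$\Bigl\|\tilde\Pi_n^\star\bigl(\sqrt n(\theta-\theta_0)\in\cdot\bigr)-\mathcal N\bigl(\Delta_n,(1+n/m)I_0^{-1}\bigr)\Bigr\|_{TV}\to0\quad\text{in probability}.$$
*If the prior has a finite mean, the mean $\bar\theta$ of $\tilde\Pi_n^\star$ satisfies $\sqrt n(\bar\theta-\theta_0)=\Delta_n+o_P(1)$. If $m/\{n(d_n+\log n)\}\to\infty$, both statements also hold for $\Pi_n^\star$.*

*Proof.* See Appendix D.

**Corollary 3.4.** *Let Assumptions 2 and 3 hold. If $m/n\to\infty$, the total variation distance between $\tilde\Pi_n^\star$ and the exact posterior is $o_P(1)$. For any $m\ge n$ and a prior with finite mean, the same is true of the law of*
$$\bar\theta+(1+n/m)^{-1/2}(\theta-\bar\theta),\qquad\theta\sim\tilde\Pi_n^\star .$$

*Proof.* By Theorem 10.1 of van der Vaart (1998), the exact posterior of $\sqrt n(\theta-\theta_0)$ is within $o_P(1)$ of $\mathcal N(\Delta_n,I_0^{-1})$ under Assumption 2, provided there are uniformly consistent tests against each set $\{|\theta-\theta_0|\ge\epsilon\}$. Reject when $\|(\mathbb P_n-P_0)\phi\|>c(\epsilon\wedge1)/3$. Under $P_0$ this statistic has second moment at most $d_n/n\to0$. Under an alternative it is at least $(\mathbb P_n-P_0)g/\sqrt2$, with $g$ from Assumption 3(iii), so Chebyshev's inequality gives uniform power. Now apply Theorem 3.3. ∎

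The correction of KR combines two chains. Corollary 3.4 needs only one chain and a known scale factor.

**Theorem 3.5.** *In Assumption 3(i), $o(n)$ cannot be replaced by $O(n)$. The total variation conclusion of Theorem 3.3 fails for a fixed one-parameter model with $m=n$ and a histogram classifier with $\kappa_n^2\asymp d_n\asymp\sqrt n$, although all other assumptions hold.*

*Proof.* See Appendix E.

## 4 Examples

**Example 1** (Density estimation). Let the log-densities lie in a Hölder ball of smoothness $\beta>p/2$ on $[0,1]^p$, and let $\mathcal G_n$ be the ball of twice the radius. Its entropy is $O(\epsilon^{-p/\beta})$, so Assumption 1 holds with $\delta_n=n^{-\beta/(2\beta+p)}$. A uniform prior on a minimal $\delta_n$-net has $\varepsilon_n\asymp\delta_n$. MHC then attains the minimax rate, whereas the earlier bounds give its square root. Nguyen (2026) obtains minimax rates for ABC in other problems, using series summaries.

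**Example 2** (A universal classifier). Let the data lie in $\mathbb R^p$, and let $\mathbb H$ be the reproducing kernel Hilbert space of the kernel $e^{-|x-y|^2}$. Take $f=b+g$ with $b\in\mathbb R$, $g\in\mathbb H$ and $\operatorname{pen}(f,f)=\rho_n\|g\|_{\mathbb H}^2$, where
$$\rho_n\to0,\qquad\rho_n\gtrsim n^{-1/2}.$$
Suppose that Assumption 2 holds, and that $P_{\theta_j}\to P_0$ weakly implies $\theta_j\to\theta_0$. Then Assumption 3 holds, as we now check.

Since $|f-P_0f|\le2\|g\|_{\mathbb H}$, we have $\kappa_n^2\le1+4/\rho_n$. Also $d_n=1+\sum_js_j/(s_j+\rho_n)=o(1/\rho_n)$, where the $s_j$ are the summable eigenvalues of the covariance operator. This gives (i).

The space $\mathbb H$ is dense in $L_2(P_0)$ (Steinwart and Christmann, 2008, Theorem 4.63), which gives (ii). Density also makes $v\mapsto\sup_{\|g\|_{\mathbb H}\le1}P_0(g\,v'\dot\ell)$ a norm, so differentiability gives (iii) near $\theta_0$. Away from $\theta_0$, (iii) holds because $\sup_{\|g\|_{\mathbb H}\le1}(P-P_0)g$ metrizes weak convergence (Sriperumbudur, 2016).

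Thus one classifier, with $\rho_n=n^{-1/2}$ and $m\ge n^{3/2}$, makes both generators asymptotically exact in every such model.

**Example 3** (Series logistic regression). For histograms, splines or trigonometric polynomials with $\kappa_n^2\lesssim d_n$, Assumption 3(i) allows $o(\sqrt n)$ regressors. Theorem 3.5 shows that this order is optimal.

## 5 Discussion

For general calibrated classifiers, the price of estimating the likelihood is $\delta_n$. For Hilbert space classifiers below the complexity threshold, the only price is a known variance factor.

Theorem 3.1 is not formally nested with the result of KR, since it requires bounded logits and a fitted intercept. The user can arrange both, and Theorem 3.2(b) shows that the second cannot be dropped. Our results concern stationary distributions and say nothing about mixing times. We have not determined the limiting shape for the fixed generator when $m\asymp n$, or whether the threshold can be raised when $m\gg n$.

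# Appendix

## A Notation and Tools

We write $Pf=\int f\,dP$ and $J_{[]}(\delta,\mathcal F,\|\cdot\|)=\int_0^\delta\sqrt{1+\log N_{[]}(\epsilon,\mathcal F,\|\cdot\|)}\,d\epsilon$, where $N_{[]}$ is the bracketing number. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$, $\theta$ or the samples. Fitted classifiers are assumed jointly measurable.

Let $\mathbb R_N$ be the empirical measure of $N$ i.i.d. draws from $Q$. Let $\mathcal F$ be a class with $\|f\|_\infty\le b$ and $Qf^2\le\sigma^2$, and put $Z=\sup_{\mathcal F}|(\mathbb R_N-Q)f|$. We use three standard results.

**(T1)** $EZ\lesssim N^{-1/2}J\{1+bJ/(\sigma^2\sqrt N)\}$, where $J=J_{[]}(\sigma,\mathcal F,L_2(Q))$ (van der Vaart and Wellner, 1996, Lemma 3.4.2).

**(T2)** For separable $\mathcal F$, with probability at least $1-e^{-x}$, $Z\lesssim EZ+\sigma\sqrt{x/N}+bx/N$ (Talagrand's inequality; Boucheron et al., 2013, Theorem 12.5).

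**(T3)** Real martingale differences $\xi_j$ satisfy $E(\sum\xi_j)^4\lesssim E(\sum E_{j-1}\xi_j^2)^2+\sum E\xi_j^4$, where $E_{j-1}$ conditions on the past (Burkholder, 1973).

## B Proof of Theorem 3.1

Put $r=\varepsilon_n\vee\delta_n$, $h=h(\theta)$ and $B_n=\{h\le\varepsilon_n\}$. For $\|g\|_\infty\le B$ and some $c_B>0$,
$$|(P_\theta-P_0)g|\le\sqrt2\,h\|g\|_\theta,\qquad(P_0+P_\theta)\log\cosh(g/2)\ge c_B\|g\|_\theta^2.\tag{B.1}$$

*Numerator.* Let $h\ge Jr$ with $J$ large. By Assumption 1(ii), some $g\in\mathcal G_n$ has $EG_\theta(g)-\operatorname{pen}(g)\ge ch^2/2$. In particular $EG_\theta(g)\ge0$, so (B.1) forces $\|g\|_\theta\lesssim h$. By Lemma 2.1 and Assumption 1(i), for every $s\in(0,1]$,
$$\hat K_\theta+\delta_n^2\ge\max\{0,G_\theta(g)-\operatorname{pen}(g)\}\ge s\{G_\theta(g)-\operatorname{pen}(g)\}.$$
The variable $nG_\theta(g)$ is a sum of independent terms bounded in absolute value by $|g(X_i)|$ and $(n/m)|g(Y_j)|$. Therefore, for a small fixed $s$,
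$$EL_\theta\le\exp\{n\delta_n^2-scnh^2/2+C's^2nh^2\}\le e^{-c'nh^2}.$$
By (3.1), $\Pi\{h\le(j+1)r\}\le e^{C(j+2)nr^2}\Pi(B_n)$. Summing over the shells $jr<h\le(j+1)r$ gives, for large $J$,
$$E\int_{h>Jr}L_\theta\,d\Pi=E\int_{h>Jr}\tilde L_\theta\,d\Pi\le\Pi(B_n)\,e^{-c''J^2nr^2}.\tag{B.2}$$

*Denominator.* Let $\theta\in B_n$ and $V(g)=(\mathbb Q_m-\mathbb P_n)g-\mu\log\cosh(g/2)$. We have $G_\theta(\hat f_\theta)\ge G_\theta(\hat g_\theta)\ge-\delta_n^2$ and
$$(\mathbb Q_m-\mathbb P_n)\hat f_\theta=(\mathbb Q_m-\mathbb P_n)\hat g_\theta=2V(\hat g_\theta)-2G_\theta(\hat g_\theta).$$
Lemma 2.1 thus gives $\hat K_\theta\le2\sup_{\mathcal G_n}V+3\delta_n^2$.

By (B.1), $EV(g)\le C'r^2-c_B\|g\|_\theta^2/2$. The summands of $V$ are monotone Lipschitz functions of $g$ that vanish at zero. So (T1) and Assumption 1(iii) give
$$E\sup_{\|g\|_\theta\le\delta}|V(g)-EV(g)|\lesssim\delta_n^2(\delta/\delta_n)^\alpha\qquad(\delta\ge\delta_n).$$
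For large $K$, cut $\mathcal G_n$ into shells at the radii $2^j\sqrt K\,r$, $j\ge0$. On the $j$th shell, $V>Kr^2$ implies $V-EV\gtrsim4^jKr^2$. Markov's inequality gives
$$P\Bigl(\sup_{\mathcal G_n}V>Kr^2\Bigr)\lesssim\sum_{j\ge0}(2^j\sqrt K)^{\alpha-2}\lesssim K^{\alpha/2-1}.$$
The fraction of the prior mass of $B_n$ on which $\hat K_\theta>3Kr^2$ therefore has mean $O(K^{\alpha/2-1})$. With probability $1-O(K^{\alpha/2-1})$, both this fraction and its conditional mean given the data are at most $1/2$. Both normalizing constants are then at least $\frac12\Pi(B_n)e^{-3Knr^2}$. Combine this with (B.2) for $J=M_n$, and let $n\to\infty$ and then $K\to\infty$. ∎

## C Proof of Theorem 3.2

Let $X\in\{-1,1\}$ have mean $\theta\in[-\frac12,\frac12]$, with $\theta_0=0$ and a uniform prior. Then $h(\theta)\asymp|\theta|$. The class $\mathcal G=\{b+\beta x:|b|\le2,|\beta|\le1\}$ contains every oracle and has local entropy integral $O(\delta)$. Write $\bar X,\bar Y$ for the sample means.

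(a) Take $\operatorname{pen}=\delta_n|\beta|$ and maximize exactly. The oracle's penalty is $O(\delta_nh)$, so Assumption 1(ii) holds. Lemma 2.1 gives $L_\theta\le1$ everywhere. If $|\bar Y-\bar X|\le2\delta_n$, then (2.1) shows that the maximizer vanishes on the sample, so $L_\theta=1$. This event has probability tending to one, uniformly over $|\theta|\le\delta_n$. Both normalizing constants therefore exceed $\delta_n$ with probability tending to one, and the claim follows.

(b) Use no penalty, and let $\check f$ maximize $G_\theta$ over $\mathcal G$. It is calibrated and has $|b|\le1$. Put
$$\hat g_\theta=\check f+\delta_n\mathbf 1\{|\theta|>\sqrt{\delta_n}/2\}.$$
This loses at most $\delta_n^2/4$ in gain, so Assumption 1 holds. Without refitting, $L_\theta\le1$ for $|\theta|\le\sqrt{\delta_n}/2$.

Now let $\frac12<\theta/\sqrt{\delta_n}<\frac23$. With probability tending to one uniformly, $\check f$ is the log-ratio of the sample frequencies. Then $-\mathbb P_n\check f$ is a Kullback-Leibler divergence, which is at most $(\bar X-\bar Y)^2/(1-\bar Y^2)\le\delta_n/2$. So $L_\theta\ge e^{n\delta_n/2}$ on this interval, and the mass of $\{|\theta|\le\sqrt{\delta_n}/2\}$ is $O_P(e^{-n\delta_n/2})$. ∎

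## D Proof of Theorem 3.3

We differentiate $\log\tilde L$ along the segment from $P_0$ to $P_\theta$. The derivative depends only on the law of one fake observation after the fake sample is weighted by $L$. We compute this law by leaving that observation out, and control the error with a martingale decomposition.

### D.1 Preliminaries

Drop the index $n$ from $\mathbb P_n,\kappa_n,d_n$. Put $\lambda=n/m$, $N=m-1$ and $\tau=|\theta-\theta_0|$. By Assumption 3(i), choose $r=r_n$ with
$$nr^2/(d+\log n)\to\infty,\qquad\gamma:=\kappa r\to0 .$$
Since $\|\phi_x\|\ge1$, for large $n$ we have $n^{-1/2}\le r\le\gamma$, and $\kappa^2=o(n)$. Call a quantity *negligible* if it is $O(m^{-j})$ for every $j$. In particular, $e^{-mr^2}$ is negligible.

For a signed measure $\Lambda$, the vector $\Lambda\phi$ represents $f\mapsto\Lambda f$, and the operator $S_\Lambda$ is defined by $\langle f,S_\Lambda g\rangle=\Lambda(fg)$. Put
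$$S=S_{P_0},\quad A=(I+\lambda S)^{-1},\quad U=(\mathbb P-P_0)\phi,\quad\zeta=(P_\theta-P_0)\phi .$$
Note that $0\le S\le I$, that $\langle f,(I-S)g\rangle=\operatorname{pen}(f,g)$, and that $\|f\|_\infty\le\kappa\|f\|$.

*Distant parameters.* Take $g$ from Assumption 3(iii) and $b=c(\tau\wedge1)$. Comparing $\hat f_\theta$ with $bg/3$ and using Lemma 2.1 gives $\hat K_\theta\ge\frac b6(\mathbb Q_m-\mathbb P)g-b^2/18$. Hoeffding's lemma then yields
$$EL_\theta\le\exp\{-nc^2(\tau\wedge1)^2/12\}.\tag{D.1}$$

*Nearby parameters.* Until Section D.5, let $\tau\le r$ and put $\eta=\gamma(n^{-1/2}+\tau)$, so that $\eta\lesssim\gamma r$. Since $h(\theta)\lesssim\tau$, every bounded $u$ satisfies
$$|(P_\theta-P_0)u|\lesssim\tau\|u\|_{L_2(P_0+P_\theta)},\qquad P_\theta u^2\lesssim P_0u^2+\tau^2\|u\|_\infty^2.\tag{D.2}$$
Consequently $P_\theta f^2\lesssim\|f\|^2$, $P_\theta\|\phi\|^2\lesssim d$, $\|\zeta\|\lesssim\tau$ and $\|S_{P_\theta}-S\|_{op}\lesssim\kappa\tau$.

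**Lemma D.1.** *Let $Y_j$ have conditional law $R_j$ given $Y_1,\dots,Y_{j-1}$, for $j\le N$, and let $\kappa^2\le N$. Suppose that, outside an event of probability $N^{-6}$, all $j$ satisfy $R_j\|\phi\|^2\lesssim d$ and $R_jf^2\lesssim\|f\|^2$ for all $f$. For deterministic contractions $A_j$, put*
$$Z=\frac1N\sum_jA_j(\phi_{Y_j}-R_j\phi),\qquad M=\frac1N\sum_j(\phi_{Y_j}\otimes\phi_{Y_j}-S_{R_j}).$$
*Then, for every deterministic vector $v$ and operator $V$,*
$$E\langle v,Z\rangle^4\lesssim\frac{\|v\|^4}{N^2},\qquad E\|VZ\|^2\lesssim\frac{\|V\|_{HS}^2}N,\qquad E\|Z\|^2\lesssim\frac dN,$$
$$E\|Mv\|^2\lesssim\frac{\kappa^2\|v\|^2}N,\qquad E\|M\|_{HS}^2\lesssim\frac{\kappa^2d}N,\qquad E\|MZ\|^2\lesssim\frac{\kappa^2d}{N^2}.$$

*Proof.* Call the summands $\xi_j$ and $\Xi_j$. Multiply each by the predictable indicator that $R_j$ satisfies the hypothesis. As $\|Z\|\le2\kappa$ and $\|M\|_{HS}\le2\kappa^2$, this changes each expectation by less than the order of its stated bound.

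The first bound follows from (T3), and the next four from orthogonality of martingale increments. For the last, write
$$N^2MZ=\sum_j\Xi_j\sum_{i<j}\xi_i+\sum_j\Bigl(\sum_{i<j}\Xi_i\Bigr)\xi_j+\sum_j\Xi_j\xi_j .$$
The first two sums are martingales. The one-step versions of the bounds already proved show that each has second moment $O(N^2\kappa^2d)$.

The conditional mean of $\Xi_j\xi_j$ is $R_j(v_j\phi)$, where $v_j(y)=\langle\phi_y,A_j(\phi_y-R_j\phi)\rangle$. Since $|v_j(y)|\le2\kappa\|\phi_y\|$, this mean has norm $O(\kappa\sqrt d)$. The centered terms contribute second moment $O(N\kappa^4d)$, which is $O(N^2\kappa^2d)$. ∎

Apply the lemma to the real data. By Markov's inequality, with probability tending to one,
$$\begin{gathered}\|U\|\le r,\qquad\|S_{\mathbb P}-S\|_{HS}\le\gamma,\qquad\mathbb P\|\phi\|^2\le nr^2,\\(P_0+\mathbb P)(AU)^4+\|(S_{\mathbb P}-S)AU\|^2\le\gamma^2/n .\end{gathered}\tag{D.3}$$
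For the term $\mathbb P(AU)^4$, first remove the contribution of $X_i$ to $(AU)(X_i)$. That contribution is at most $2\kappa\|\phi_{X_i}\|/n$, with fourth moment $O(\kappa^6d/n^4)=O(\kappa^2d/n^2)$.

Until Section D.5, fix data satisfying (D.3). Let $\omega=P_0+P_\theta+\mathbb P$, and let $|\cdot|_p$ be the $L_p(\omega)$ norm. Then (D.2) and (D.3) give
$$|f|_2\lesssim\|f\|,\qquad|f|_4^2\lesssim\kappa\|f\|^2,\qquad\omega\|\phi\|^4\lesssim n\gamma^2,\qquad|AU|_4^2+|A\zeta|_4^2\lesssim\eta.\tag{D.4}$$

### D.2 The Weighted Fake Sample

For $t\in[0,1]$, let $Q=P_0+t(P_\theta-P_0)$. Regard $L$ as a function of the fake sample, and put
$$\tilde L(Q)=\int L\,dQ^m,\qquad d\nu=L\,dQ^m/\tilde L(Q).$$
The law $\nu$ is exchangeable. Let $R$ be the empirical measure of $Y_1,\dots,Y_N$ and let $W=(R-\mathbb P)\phi$. Define
$$\mathcal B=\{\|(R-P_0)\phi\|\le C_1r,\ \ \|S_R-S\|_{op}\le C_1\gamma\}.$$

We apply (T2) with $x=amr^2$ to two classes. For the unit ball, the mean supremum is $O(r)$, with $\sigma\lesssim1$ and $b=\kappa$. For products of two elements of the ball, the mean supremum is $O(\gamma)$ by Lemma D.1, with $\sigma\lesssim\kappa$ and $b=\kappa^2$. Hence, for every $a$, some $C_1$ gives $Q^N(\mathcal B^c)\le2e^{-amr^2}$.

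On $\mathcal B$, the completed empirical measure $R_y=R+(\delta_y-R)/m$ satisfies the same bounds with $2C_1$, for every $y$. Train the classifier with $R'\in\{R,R_y\}$ as the fake measure, and let $W'=(R'-\mathbb P)\phi$. For $\|f\|\lesssim r$, the objective equals
$$\tfrac12\langle W',f\rangle-\tfrac14\{1+O(\gamma)\}\|f\|^2 .$$
By concavity a maximizer exists and has norm at most $3\|W'\|$. Lemma 2.1 then gives $\hat K\le3\|W'\|^2$. Markov's inequality for $\|W'\|^2$ yields
$$\tilde L(Q)\ge\tfrac12\exp\{-C_2(n\|U\|^2+n\tau^2+d)\},\tag{D.5}$$
where $C_2$ does not depend on $C_1$. Fix $a$ large enough that $Q^N(\mathcal B^c)/\tilde L(Q)^2$ is negligible. Then $\nu(\mathcal B^c)$ is negligible as well.

### D.3 Leaving One Observation Out

Under $\nu$, let $\psi$ be the conditional density of $Y_m$ given $Y_1,\dots,Y_N$, with respect to $Q$. Write $|\cdot|'_p$ for the $L_p(\omega+R)$ norm, and put
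$$\mathcal E=(|W|_4')^2+\|(S_{\mathbb P}+S_R-2S)W\| .$$
On $\mathcal B$ we have $\|W\|\lesssim r$ and $\mathcal E\lesssim\gamma r$.

**Lemma D.2.** *On $\mathcal B$, $\ \psi=1-\lambda W+\lambda s$, where $\|s\|_\infty\lesssim\gamma$ and $|s|_2\lesssim\mathcal E+\eta$.*

*Proof.* In this proof, $\mu=\mathbb P+R$. Let $f$ and $f_y$ be the fits for $R$ and $R_y$, and put $T=\tanh(f/2)$ and $T_y=\tanh(f_y/2)$. Both fits have norm $O(r)$ and sup norm $O(\gamma)$. We repeatedly use $\|\mu(u\phi)\|\lesssim|u|_2'$, and $(|v|_4')^2\lesssim\gamma\|v\|$ when $\|v\|\lesssim r$.

The first-order condition for $f$ reads
$$W=\mu(T\phi)+(I-S)f=f+\tfrac12(S_\mu-2S)f+\mu\{(T-f/2)\phi\}.$$
Since $|T-f/2|\lesssim\gamma f^2$, it gives $\|f-W\|\lesssim\mathcal E+\gamma\|f-W\|$. Hence
$$\|f-W\|+(|f|_4')^2\lesssim\mathcal E.\tag{D.6}$$

Define $H$ by $\langle u,Hv\rangle=\frac12\mu\{(1-T^2)uv\}+\operatorname{pen}(u,v)$. Then $\|H-I\|_{op}\lesssim\gamma$ and $\|(H-I)W\|\lesssim\mathcal E$. Let $w=H^{-1}\mathbb P\phi$. Because $H1=\frac12\mu\{(1-T^2)\phi\}$,
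$$H(w-1+W/2)=\tfrac12(H-I)W+\tfrac12\mu(T^2\phi).$$
It follows that
$$\|w-1+W/2\|+(|w-1|_4')^2\lesssim\mathcal E,\qquad\|w-1\|_\infty\lesssim\gamma.\tag{D.7}$$

Let $v=f_y-f$. Subtracting the two first-order conditions gives, for every $u$ in the space,
$$\mu\{u(T_y-T)\}+\operatorname{pen}(v,u)=m^{-1}(\delta_y-R)\{u(1-T_y)\}.$$
Taking $u=v$ gives $\|v\|\lesssim\|\phi_y\|/m$, and thus $|v(y)|\lesssim\|\phi_y\|^2/m$.

Now take $u=w$. The left side is $\langle w,Hv\rangle+O(\|v\|^2)=\mathbb Pv+O(\|v\|^2)$. On the right side, replacing $T_y$ by $T$ costs $O(\|\phi_y\|^2/m^2)$. Therefore, as a function of $y$,
$$\log L=n\mathbb Pf_y=\text{const}+\lambda\bigl\{w(y)(1-T(y))+O(\|\phi_y\|^2/m)\bigr\}.$$
We have
$$w(1-T)-(1-W)=(w-1+W/2)-(T-W/2)-(w-1)T .$$
By (D.4), (D.6) and (D.7), $\log L=\text{const}+\lambda(s_0-W)$, with $\|s_0\|_\infty\lesssim\gamma$ and $|s_0|_2\lesssim\mathcal E+\eta$.

Expanding the exponential gives $e^{\lambda(s_0-W)}=1-\lambda W+\lambda s_1$, where $s_1$ obeys the same bounds. Finally $P_0W=\langle1,W\rangle=0$, so $|QW|\le|\langle\zeta,W\rangle|\lesssim\eta$. Normalizing proves the lemma, with $s=s_1-\psi\,Q(s_1-W)$. ∎

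### D.4 A Self-Bounding Estimate

In this section $E$ denotes expectation under $\nu$, and $E_j$ conditions on $Y_1,\dots,Y_j$. Put $\Sigma^2=\eta^2+E[\mathcal E^2\mathbf 1_{\mathcal B}]$. We show that $\Sigma\lesssim\eta$.

By exchangeability, the conditional law $R_j$ of $Y_j$ is also that of every later observation, so $dR_j=E_{j-1}[\psi]\,dQ$. Since $\psi\le2$ on $\mathcal B$, the law $R_j$ is bounded by $2Q$ plus a measure of mass $E_{j-1}\mathbf 1_{\mathcal B^c}$. All these masses are below $1/m$ outside a negligible event, so Lemma D.1 applies.

Define $\epsilon$ by
$$Q(\psi\phi)=Q\phi-\lambda SW+\lambda\epsilon .$$
On $\mathcal B$, Lemma D.2 gives $\epsilon=Q(s\phi)-(S_Q-S)W$, so $\|\epsilon\|\lesssim\mathcal E+\eta\lesssim\gamma r$. Everywhere, $\|\epsilon\|\lesssim m\kappa$.

Put $W_j=E_jW$ and $\epsilon_j=E_j\epsilon$. For $0\le j\le N$,
$$R_{j+1}\phi=Q\phi-\lambda SW_j+\lambda\epsilon_j,\qquad W_j=\frac1N\sum_{i\le j}\phi_{Y_i}+\Bigl(1-\frac jN\Bigr)R_{j+1}\phi-\mathbb P\phi .$$
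Let $\lambda_j=\lambda(1-j/N)$ and $A_j=(I+\lambda_jS)^{-1}$. Solving these equations gives
$$W_0=A(t\zeta-U)+\lambda A\epsilon_0\tag{D.8}$$
and
$$W_j-W_{j-1}=A_j\{N^{-1}(\phi_{Y_j}-R_j\phi)+\lambda_j(\epsilon_j-\epsilon_{j-1})\}.$$
Summing by parts, $W=W^\circ+\Gamma$, where $Z$ is as in Lemma D.1 and
$$W^\circ=A(t\zeta-U)+Z,\qquad\Gamma=\sum_{j<N}(\lambda_jA_j-\lambda_{j+1}A_{j+1})\epsilon_j .$$
Each coefficient in $\Gamma$ has operator norm at most $1/N$. By Jensen's inequality,
$$E\|\Gamma\|^2\lesssim\Sigma^2,\qquad\kappa^2E\|\Gamma\|^4\lesssim\gamma^4\Sigma^2 .$$

*The fourth-moment part of $\mathcal E$.* Lemma D.1 with $v=\phi_x$, together with (D.4), gives $E|W^\circ|_4^4\lesssim\eta^2$. Hence
$$E|W|_4^4\lesssim\eta^2+\gamma^4\Sigma^2.\tag{D.9}$$
By exchangeability, $E\,RW^4=E\,W(Y_1)^4$. Replace $Y_1$ by $Y_m$ in the definition of $W$. This changes $W(Y_1)$ by at most $2\kappa\|\phi_{Y_1}\|/N$, whose fourth moment is $O(\eta^2)$, and produces a variable distributed as $W(Y_m)$. Up to a negligible term, $E\,W(Y_m)^4=E\,Q(\psi W^4)\le2E|W|_4^4$. So $E\,RW^4$ also obeys the bound (D.9).

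*The operator part of $\mathcal E$.* On $\mathcal B$, $\|(S_{\mathbb P}+S_R-2S)\Gamma\|\lesssim\gamma\|\Gamma\|$, which contributes $O(\gamma^2\Sigma^2)$. By (D.3) and Lemma D.1, $E\|(S_{\mathbb P}-S)W^\circ\|^2\lesssim\eta^2$.

With $\bar R=N^{-1}\sum_{j\le N}R_j$, write
$$S_R-S=M+(S_Q-S)+(S_{\bar R}-S_Q).$$
Lemma D.1 gives $E\|MW^\circ\|^2\lesssim\kappa^2r^2/N+\kappa^2d/N^2\lesssim\eta^2$. Also $E\|(S_Q-S)W^\circ\|^2\lesssim\kappa^2\tau^2r^2\le\eta^2$.

For the last term, $\bar R-Q$ has $Q$-density $\bar\psi=N^{-1}\sum_jE_{j-1}[(\psi-1)\mathbf 1_{\mathcal B}]$, apart from a measure of negligible expected total variation. Up to negligible terms,
$$E\|(S_{\bar R}-S_Q)W^\circ\|^2\lesssim E|\bar\psi W^\circ|_2^2\lesssim E[|\psi-1|_4^4\mathbf 1_{\mathcal B}]+E|W^\circ|_4^4\lesssim\eta^2+\gamma^2\Sigma^2 .$$
The last step uses (D.9) and $|s|_4^4\lesssim\gamma^2|s|_2^2$.

Altogether $\Sigma^2\lesssim\eta^2+\gamma^2\Sigma^2$. Since $\Sigma$ is finite and $\gamma\to0$, we conclude that $\Sigma\lesssim\eta$. In particular $\|\epsilon_0\|\lesssim\eta$.

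### D.5 Conclusion

By the symmetry of $L$,
$$\frac d{dt}\log\tilde L(Q)=\frac m{\tilde L(Q)}\int L\;d\{Q^N\otimes(P_\theta-P_0)\}.$$
The set $\mathcal B^c$ contributes $\tau$ times a negligible quantity. By Lemma D.2 and (D.2), the set $\mathcal B$ contributes
$$m\,E_\nu[\mathbf 1_{\mathcal B}(P_\theta-P_0)\psi]=-n\langle\zeta,W_0\rangle+O(n\tau\eta).$$
Insert (D.8) and integrate over $t$. On the event (D.3), uniformly in $\tau\le r$,
$$\log\frac{\tilde L_\theta}{\tilde L_{\theta_0}}=n\langle A\zeta,U\rangle-\frac n2\langle\zeta,A\zeta\rangle+O\{\gamma(\sqrt n\,\tau+n\tau^2)\}.\tag{D.10}$$

Let $\dot\zeta_i=P_0(\dot\ell_i\phi)$. Write $p_\theta-p_0=2\sqrt{p_0}(\sqrt{p_\theta}-\sqrt{p_0})+(\sqrt{p_\theta}-\sqrt{p_0})^2$. Differentiability in quadratic mean then gives
$$\|\zeta-(\theta-\theta_0)'\dot\zeta\|=o(\tau)+O(\kappa\tau^2)=o(\tau).$$
For $g_n$ as in Assumption 3(ii), $\|\dot\zeta_i-g_n\|\to0$ and $\|(I-S)g_n\|\to0$. Thus $\|A\dot\zeta_i-g_n/(1+\lambda)\|\to0$. With $z=\sqrt n(\theta-\theta_0)$, (D.10) becomes
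$$\log\frac{\tilde L_\theta}{\tilde L_{\theta_0}}=\Lambda_n(z)+b_n(z)+o_P(1)(1+|z|^2),\qquad\Lambda_n(z)=\frac{z'I_0\Delta_n-z'I_0z/2}{1+\lambda}.$$
Here the $o_P(1)$ term is uniform in $|z|\le r\sqrt n$, and $b_n(z)=n(\mathbb P-P_0)A\{\zeta-(\theta-\theta_0)'\dot\zeta\}$.

The summands of $b_n(z)$ are i.i.d. and centered, with sup norm $o(1)$ and variance $o(\tau^2)$. Hence $E(e^{b_n(z)}-1)^2\le Ee^{2b_n(z)}-1\le e^{o(1)|z|^2}-1$. Let $\pi$ be the prior density. Since $\Delta_n$ is tight, Fubini's theorem and dominated convergence give
$$\int_{|z|\le r\sqrt n}(1+|z|)\left|\frac{\tilde L_\theta\,\pi(\theta)}{\tilde L_{\theta_0}\,\pi(\theta_0)}-e^{\Lambda_n(z)}\right|dz\to0\quad\text{in probability}.$$

By (D.5), $\tilde L_{\theta_0}\ge e^{-O_P(d)}$. By (D.1), $\int_{\tau>r}\tilde L_\theta\,d\Pi=O_P(e^{-c^2nr^2/12})$, and the same holds with an extra factor $\tau$ if the prior has a finite mean. As $nr^2/(d+\log n)\to\infty$, the region $\tau>r$ contributes nothing in the limit. This proves the claims for $\tilde\Pi_n^\star$.

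For the fixed generator, the condition on $m$ lets us choose $r$ so that also $n^2r^2/m\to0$. Take $Q=P_\theta$ with $\tau\le r$, and condition on the data. On $\mathcal B$, Lemma D.2 gives $Q(\psi-1)^2\lesssim\lambda^2r^2$. By the Efron-Stein inequality,
$$\operatorname{Var}L_\theta\le m\,E\operatorname{Var}(L_\theta\mid Y_1,\dots,Y_N)\lesssim\frac{n^2r^2}m\,EL_\theta^2+m\,Q^N(\mathcal B^c).$$
Hence $\operatorname{Var}L_\theta=o(\tilde L_\theta^2)$ uniformly in $\tau\le r$. Fubini's theorem gives
$$\int_{\tau\le r}(1+|z|)\,|L_\theta-\tilde L_\theta|\,d\Pi=o_P(1)\int_{\tau\le r}(1+|z|)\,\tilde L_\theta\,d\Pi .$$
The region $\tau>r$ is again handled by (D.1). ∎

## E Proof of Theorem 3.5

Let $P_\theta$ put mass $1-\theta$ at $0$ and spread mass $\theta$ uniformly on $(0,1]$. Take $\theta_0=\frac12$, a uniform prior, and $m=n$. Use no penalty, and let $\mathcal H_n$ consist of the functions that are constant on $\{0\}$ and on each of $k=\lfloor\sqrt n\rfloor$ equal subintervals. Then $d_n=k+1$ and $\kappa_n^2=2k$. Assumptions 2, 3(ii) and 3(iii) hold, with $I_0=4$.

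Let $n_j$ and $m_j$ be the real and fake cell counts, and let $p_0=1-\theta$ and $p_j=\theta/k$ now denote the cell probabilities. Write $n_+$ and $m_+$ for the sums over $j\ge1$, and put
$$a_j=(np_j-n_j)/\sqrt{n_j},\qquad x_j=(m_j-n_j)/\sqrt{n_j}.$$
With probability tending to one, uniformly over $|\theta-\frac12|\le n^{-1/2}$, we have $n_j\sim np_j$, $\max_j|a_j|\le\log n$ and $\sum_{j\ge1}a_j^2\sim k$. Fix such data and such a $\theta$.

Here $L=\prod_j(m_j/n_j)^{n_j}$. The weighted law $\nu$ of the fake counts is therefore proportional to $\prod_jw_j(m_j)$ on $\{\sum_jm_j=n\}$, where
$$w_j(i)=(np_j/e)^i\,i^{n_j}/i! .$$
The increasing function $F_j(i)=e\,i\,(1-1/i)^{n_j}$ satisfies $w_j(i)F_j(i)=np_j\,w_j(i-1)$. Summing this identity shows that
$$E_\nu F_j(m_j)=c_*\,p_j\tag{E.1}$$
for a constant $c_*$ that does not depend on $j$. For $|x_j|\le n^{1/50}$, Taylor expansion gives
$$F_j(m_j)=2m_j-n_j+\tfrac12(x_j^2-1)+O\{(1+|x_j|^3)/\sqrt{n_j}\}.\tag{E.2}$$
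Summing the logarithms of successive ratios of $w_j$ gives, on the same range,
$$\log\frac{w_j(m_j)}{w_j(n_j)}=a_jx_j-x_j^2+O\{(1+|a_j|+|x_j|)^3/\sqrt{n_j}\}.\tag{E.3}$$
Outside this range, the log-concavity of $w_j$ bounds its tails.

Let $\bar\nu$ make $m_1,\dots,m_k$ independent with weights $w_j$, and set $m_0=n-m_+$. By (E.3) and Riemann summation, under $\bar\nu$ each $x_j$ with $j\ge1$ has mean $a_j/2+O(n^{-1/4}\log^4n)$ and variance $\frac12+o(1)$. It exceeds $n^{1/50}$ in absolute value with probability at most $\exp(-n^{1/25}/2)$.

It follows that $x_0=-n_0^{-1/2}\sum_{j\ge1}x_j\sqrt{n_j}$ has mean $O(\log^4n)$ and variance $O(1)$ under $\bar\nu$. The density $d\nu/d\bar\nu$ is proportional to $w_0(m_0)$. So (E.3) with $j=0$ gives
$$d\nu/d\bar\nu\le e^{\log^{11}n}\,w_0(m_0)/\max_iw_0(i).$$
Combine this bound with the tail bounds above and Hoeffding's inequality for the truncated $x_j^2$. With $\nu$-probability $1-O(n^{-2})$,
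$$\max_{j\ge0}|x_j|\le n^{1/50},\qquad\sum_{j\ge1}x_j^2=\sum_{j\ge1}\Bigl(\frac{a_j^2}4+\frac12\Bigr)+o(k)=\frac{3k}4+o(k).$$

Always $\sum_jF_j(m_j)\le en$, so we may take expectations in (E.2). Summing (E.1) over all $j$ gives $c_*=n-k/8+o(k)$. Equation (E.1) for $j=0$ then reads
$$c_*(1-\theta)=n-2E_\nu m_++n_++o(k).$$
Hence $E_\nu m_+-n\theta=\frac12(n_+-n\theta)+k/32+o(k)$.

Finally, $\frac d{d\theta}\log\tilde L_\theta=(E_\nu m_+-n\theta)/\{\theta(1-\theta)\}$ and $\Delta_n=(n_+-n/2)/\sqrt n$. In terms of $z=\sqrt n(\theta-\frac12)$, uniformly on $|z|\le1$,
$$\frac d{dz}\log\tilde L_\theta=2\Bigl(\Delta_n+\frac1{16}-z\Bigr)+o_P(1).$$
Conditionally on $|z|\le1$, the stationary distribution thus approaches $\mathcal N(\Delta_n+\frac1{16},\frac12)$ conditioned on that interval. The conclusion of Theorem 3.3 would require $\mathcal N(\Delta_n,\frac12)$. Since $\Delta_n$ is tight, the total variation distance does not tend to zero. ∎
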